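\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\title{The essential dimension of an abelian variety\\ at the characteristic}
\author{Claude}
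\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p>0$ and $A$ an abelian variety over $k$ of dimension $g\geq 1$ and $p$-rank $f$. We prove that the essential dimension of $A$ at $p$ is $\max(1,f)$. We also prove that every $A$-torsor over a large field is defined over a subfield of transcendence degree at most $2g$, and that this bound is sharp. These results are the counterparts in characteristic $p$ of Brosnan's theorem that a complex abelian variety has essential dimension $2g$.
\end{abstract}

\section*{Introduction}

The essential dimension $\ed_k(G)$ of an algebraic group $G$ over a field $k$ is the number of parameters needed to define an arbitrary $G$-torsor over a field. For the essential dimension $\ed_k(G;\ell)$ at a prime $\ell$, one is first allowed to make a finite extension of degree prime to $\ell$. Brosnan \cite{Br} proved that a complex abelian variety $A$ of dimension $g$ has essential dimension $2g$. Over a number field the essential dimension of a non-zero abelian variety is infinite \cite{BS}. The upper bound in Brosnan's theorem comes from finite subgroups: every $A$-torsor is induced from a torsor under some $A[n]\simeq\mu_n^{2g}$, and Kummer theory describes the latter with $2g$ parameters. For the same reasons as over $\mathbb{C}$, one has
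\begin{equation}\label{eq:ell}
\ed_k(A;\ell)=2g
\end{equation}
over any algebraically closed field $k$ of characteristic different from $\ell$.
\medskip

The problem we address is the computation of $\ed_k(A;p)$ when $k$ is algebraically closed of characteristic $p>0$. Here the groups $A[p^n]$ are not smooth. The results of Tossici and Vistoli \cite[Theorems 1.2 and 1.4]{TV} give
$$ g\leq \ed_k(A[p^n])\leq 2gn, $$
which does not bound anything as $n$ grows. Tossici \cite[Proposition 2.10]{To} showed that a conjectural lower bound for commutative unipotent group schemes would even force $\ed_k(A)=\infty$. On the other hand, Reichstein and Vistoli \cite{RV} proved that a \emph{smooth} finite group has essential dimension at most $1$ at the characteristic. Their theorem implies $\ed_k(A;p)\leq g+1$ when $A$ is ordinary, but it does not apply to the local-local part of $A[p^n]$. We have found no finite upper bound in the literature for a non-ordinary $A$.
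\medskip

In this paper we prove that every non-zero abelian variety $A$ of $p$-rank $f$ satisfies
\begin{equation}\label{eq:main}
\ed_k(A;p)=\max(1,f)
\end{equation}
(Theorem \ref{thm:main}). Thus, after an extension of degree prime to $p$, a torsor under a supersingular abelian variety of any dimension is defined over the function field of a curve. The formula also holds over a perfect field, provided that the Galois group acts on the $p$-power torsion points through a finite group of order prime to $p$. This is no restriction when $f=0$. We also prove that over a \emph{large} field, for instance a field which is henselian for a non-trivial valuation, no extension is needed: every $A$-torsor can be defined with $2g$ parameters, and every $A$-torsor of $p$-power order with $\max(1,f)$ parameters (Theorem \ref{thm:large}). We do not decide whether $\ed_k(A)$ itself is finite. Our results show that, if it is infinite, this cannot be detected at any prime or over any large field.
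\medskip

The number in (\ref{eq:main}) can be much smaller than the lower bound $g$ of Tossici and Vistoli, and we do not obtain it by compressing $A[p^n]$-torsors. Instead we construct an $A$-torsor over a base of dimension $\max(1,f)$ whose total space is versal, over large fields, for the action of $A[p^n]$. Versality is deduced from the existence of smooth fixed points, as in \cite{DR} and \cite{RV}. The main point is to construct such torsors along a chain of isogenies with kernels $\alpha_p$ or $\ZZ/p$ without increasing the dimension of the base. At each step we descend the torsor to a purely inseparable subfield of index $p$. The original total space then appears as the special member of a family of total spaces of torsors under the next abelian variety in the chain. We conclude by substituting a function which vanishes to high order for the parameter of this family.
\medskip

The paper is organized as follows.
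\medskip

In section 1 we fix notations and recall what we need about essential dimension, large fields and actions of finite group schemes.
\medskip

In section 2 we show that torsors under $A$ lift along isogenies of $p$-power degree and descend to the subfield of $p$-th powers. We then prove the lower bounds in (\ref{eq:ell}) and (\ref{eq:main}) by a ramification argument, in the spirit of \cite{RY} and \cite{Br}.
\medskip

Section 3 contains the construction described above, the proofs of the main theorems and two questions.

\section{Notations and preliminaries}

\subsection{Notations}

The following conventions are in force in the whole paper.
\smallskip

\noindent -) $k$ is a perfect field of characteristic $p>0$ and $\overline{k}$ is an algebraic closure of $k$. All fields contain $k$. A \emph{variety} is an integral separated $k$-scheme of finite type.
\smallskip

\noindent -) $A$ is an abelian variety over $k$ of dimension $g\geq 1$. Its $p$-rank $f$ is defined by $A[p](\overline{k})\simeq(\ZZ/p)^f$.
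\smallskip

\noindent -) $r_p=f$, and $r_\ell=2g$ for each prime $\ell\neq p$.
\smallskip

\noindent -) Torsors and cohomology refer to the fppf topology. For a field $F$, the group $H^1(F,A)$ coincides with the Galois cohomology group, and so it is torsion. Its $\ell$-primary part is denoted by $H^1(F,A)\{\ell\}$.
\smallskip

\noindent -) For $\varepsilon\in\{0,1\}$, $N_\varepsilon\subset\Ga$ is the kernel of $x\mapsto x^p-\varepsilon x$. Thus $N_0=\alpha_p$ and $N_1=\ZZ/p$.
\smallskip

\noindent -) A finite commutative group scheme is \emph{split unipotent} if it has a filtration whose successive quotients are isomorphic to $N_0$ or $N_1$.

\subsection{Essential dimension and large fields}

A general reference for essential dimension is \cite{BF}. Let $G$ be an algebraic group over $k$, $F$ a field and $\xi\in H^1(F,G)$.

\begin{defi}
We say that $\xi$ \emph{descends} to a subfield $F_0\subset F$ if it lies in the image of $H^1(F_0,G)$. The minimum of $\trdeg_k F_0$ over such subfields is denoted by $\ed_k(\xi)$. For a prime $\ell$, $\ed_k(\xi;\ell)$ is the minimum of $\ed_k(\xi_{F'})$ over the finite extensions $F'/F$ of degree prime to $\ell$. The suprema of these two numbers over all pairs $(F,\xi)$ are $\ed_k(G)$ and $\ed_k(G;\ell)$.
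\end{defi}

Let $F^{(\ell)}$ be the fixed field of a Sylow pro-$\ell$ subgroup of the absolute Galois group of $F$, inside a separable closure. It is a filtered union of finite extensions of $F$ of degree prime to $\ell$. If $\xi_{F^{(\ell)}}$ descends to a subfield $F_0$, we can take $F_0$ finitely generated over $k$. Then $F_0$ lies in one of these finite extensions $F'$, and $\xi_{F'}$ descends to $F_0$ after enlarging $F'$. Hence
\begin{equation}\label{eq:closure}
\ed_k(\xi;\ell)\leq \ed_k(\xi_{F^{(\ell)}}).
\end{equation}

\begin{defi}
A field $F$ is \emph{large} (or \emph{ample}) if every smooth irreducible $F$-scheme of finite type with an $F$-point has a Zariski dense set of $F$-points.
\end{defi}

We will use the following result, due to Colliot-Th\'el\`ene \cite{CT} for perfect fields and to Jarden \cite{Ja} in general.

\begin{thm}\label{thm:jarden}
A field whose absolute Galois group is a pro-$\ell$ group, for some prime $\ell$, is large. In particular, $F^{(\ell)}$ is large.
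\end{thm}

\subsection{Actions of finite group schemes}

Let $H$ be a finite commutative group scheme over $k$. An action of $H$ on the spectrum of a $k$-algebra $S$ is given by a coaction, which we always denote by
$$\rho:S\longrightarrow S\otimes_k k[H].$$
A $k$-subspace $I\subset S$ is \emph{stable} if $\rho(I)\subset I\otimes_k k[H]$. Intersections and products of stable subspaces are stable. Every finite subset of a stable subspace $I$ lies in a finite-dimensional stable subspace of $I$.
\medskip

Let $V$ be a variety with an action of $H$, or an \emph{$H$-variety} for short. An open subscheme of $V$ is stable as soon as its base change to $\overline{k}$ is stable under $H(\overline{k})$. In particular the smooth locus of $V$ is stable. The action morphism $H\times V\to V$ is flat, so it sends generic points to the generic point and induces a coaction on the function field $k(V)$. Since $H\times V$ has no embedded points, an equivariant isomorphism between the function fields of two $H$-varieties comes from an equivariant isomorphism between dense stable open subsets.
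\medskip

The next lemma is the usual twisting argument (cf.\ \cite{DR,RV}). We include the proof because $H$ is not assumed to be smooth.

\begin{lemma}\label{lemma:twist}
Let $F$ be a large field and $P$ an $H$-torsor over $F$. Let $V$ and $V'$ be $H$-varieties whose function fields are equivariantly isomorphic, with $V$ smooth and quasi-projective. If there is an equivariant morphism $P\to V$, then there is an equivariant morphism $P\to V'$.
\end{lemma}

\begin{proof}
Let $W$ be a dense stable open subset of $V$ which embeds equivariantly in $V'$. Consider the twist ${}^PV=(P\times_k V)/H$, where $H$ acts diagonally. Its $F$-points are the equivariant morphisms $P\to V$. Over an algebraic closure of $F$ the torsor $P$ is trivial, and the inclusion ${}^PW\subset{}^PV$ becomes the base change of $W\subset V$. So ${}^PV$ is smooth over $F$ and ${}^PW$ is a dense open subset. By hypothesis, some connected component of ${}^PV$ has an $F$-point. As $F$ is large, this component has an $F$-point in ${}^PW$.
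\end{proof}

\section{Torsors under abelian varieties}

\subsection{Lifting and inseparable descent}

\begin{defi}
We say that $A$ is \emph{$p$-split} if $\Gal(\overline{k}/k)$ acts trivially on $A[p^\infty](\overline{k})$.
\end{defi}

This holds if $k=\overline{k}$ or if $f=0$. The condition depends only on the rational $p$-adic Tate module, so it is invariant under isogeny and passes to the dual abelian variety.
\medskip

Since $k$ is perfect, the $p$-divisible group $A[p^\infty]$ is the product of its multiplicative, local-local and \'etale parts, and every finite local-local commutative group scheme is an iterated extension of copies of $\alpha_p$ (see \cite{De}). The multiplicative part is dual to the \'etale part for the dual abelian variety. Therefore, if $A$ is $p$-split, we have
\begin{equation}\label{eq:decomp}
A[p^\infty]\simeq \mu_{p^\infty}^f\times G,\qquad\text{with all the $G[p^n]$ split unipotent.}
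\end{equation}

\begin{prop}\label{prop:lift}
Let $\varphi:B\to A$ be an isogeny of $p$-power degree between $p$-split abelian varieties. Then $H^1(K,B)\to H^1(K,A)$ is surjective for every field $K$.
\end{prop}

\begin{proof}
There is an isogeny $\psi:A\to B$ such that $\varphi\circ\psi$ is the multiplication by a power of $p$. So it is enough to prove that $H^1(K,A)$ is $p$-divisible, and only its $p$-primary part matters. A class killed by $p^n$ comes from $H^1(K,A[p^n])$. Hence it suffices to show that $p:A[p^{n+1}]\to A[p^n]$ induces a surjection on $H^1(K,-)$.

We check this on each factor of (\ref{eq:decomp}). On a factor $\mu_{p^\infty}$ the map is the projection $K^\times/K^{\times p^{n+1}}\to K^\times/K^{\times p^n}$. On the factor $G$ its cokernel embeds in $H^2(K,G[p])$. Since $H^i(K,\Ga)=0$ for $i>0$, we have $H^2(K,N_\varepsilon)=0$, and so $H^2(K,G[p])=0$.
\end{proof}

\begin{cor}\label{cor:descent}
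If $A$ is $p$-split, then every $A$-torsor over a field $K$ descends to the subfield $K^p$ of $p$-th powers.
\end{cor}

\begin{proof}
As $k$ is perfect, we have $k\subset K^p$, and $A$ is the Frobenius twist of an abelian variety $B$ over $k$. Let $\varphi:B\to A$ be the relative Frobenius isogeny and $K_s$ a separable closure of $K$. The field $K_s^p$ is a separable closure of $K^p$, with the same Galois group. Since $\varphi$ raises coordinates to the $p$-th power, the map of Galois modules $B(K_s)\to A(K_s)$ factors through $A(K_s^p)$. Therefore the map $H^1(K,B)\to H^1(K,A)$, which is surjective by Proposition \ref{prop:lift}, factors through $H^1(K^p,A)$.
\end{proof}

\subsection{Residues and the lower bound}

Assume for the moment that $k=\overline{k}$. Let $\ell$ be any prime and put $r=r_\ell$. Then $\mu_{\ell^\infty}^r$ is a direct factor of $A[\ell^\infty]$. We fix such a factor and a projection $q$ onto it. For each field $F$, the Kummer sequences give an exact sequence
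\begin{equation}\label{eq:kummer}
0\to A(F)\otimes\QQ_\ell/\ZZ_\ell\longrightarrow \varinjlim_n H^1(F,A[\ell^n])\longrightarrow H^1(F,A)\{\ell\}\to 0,
\end{equation}
and $q$ maps its middle term to $(F^\times\otimes\QQ_\ell/\ZZ_\ell)^r$.

\begin{lemma}\label{lemma:residue}
Let $v:F^\times\to\Gamma$ be a valuation which is trivial on $k$. The composition of $q$ with $v$ induces a homomorphism
$$\partial_v:H^1(F,A)\{\ell\}\longrightarrow(\Gamma\otimes\QQ_\ell/\ZZ_\ell)^r,$$
which is compatible with extensions of valued fields.
\end{lemma}

\begin{proof}
We must check that the composition vanishes on the first term of (\ref{eq:kummer}). Let $\OO$ be the valuation ring and $a\in A(F)$. The image of $a\otimes\ell^{-n}$ is the fibre over $a$ of the $A[\ell^n]$-torsor $\ell^n:A\to A$. As $A$ is proper, $a\in A(\OO)$, and so this fibre extends to a torsor over $\OO$. Since $\OO$ is local, $H^1(\OO,\mu_{\ell^n})=\OO^\times/\OO^{\times\ell^n}$. Hence the image under $q$ is represented by units, on which $v$ vanishes. The compatibility is clear from the definition.
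\end{proof}

\begin{prop}\label{prop:lower}
Let $k$ be any perfect field of characteristic $p$ and $\ell$ any prime. There are a field $F$ and a class $\xi\in H^1(F,A)$ killed by $\ell$ such that
$$\ed_k(\xi;\ell)\geq\max(1,r_\ell).$$
\end{prop}

\begin{proof}
We may assume $k=\overline{k}$: if $F\supset\overline{k}$ and a class descends to $F_0$, then it descends to $\overline{k}F_0$, which has the same transcendence degree.
\medskip

Suppose first that $r=r_\ell\geq 1$. Let $F=k(s_1,\dots,s_r)$ be purely transcendental, and let $\xi$ be the image of $(s_1,\dots,s_r)\in H^1(F,\mu_\ell^r)$. Let $v$ be the lexicographic valuation on $F$, for which the $v(s_i)$ form a basis of the value group $\ZZ^r$.

Let $F'/F$ be finite of degree prime to $\ell$. This degree is the sum of the henselian local degrees of the extensions of $v$ to $F'$, and each local degree is a multiple of the corresponding ramification index (see \cite{EP}). So some extension, still denoted by $v$, has ramification index prime to $\ell$. Its value group $\Gamma'$ is free of rank $r$, and the $v(s_i)$ form a basis of $\Gamma'/\ell\Gamma'$. The components of
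$$\partial_v(\xi_{F'})=\left(v(s_1)\otimes\ell^{-1},\dots,v(s_r)\otimes\ell^{-1}\right)$$
therefore generate a subgroup of $\Gamma'\otimes\QQ_\ell/\ZZ_\ell$ isomorphic to $(\ZZ/\ell)^r$.

Assume that $\xi_{F'}$ comes from $\xi_0\in H^1(F_0,A)$. Replacing $\xi_0$ by its $\ell$-primary component, we may apply Lemma \ref{lemma:residue} to it. The group $\Gamma_0=v(F_0^\times)\subset\Gamma'$ is free of some rank $r_0$, and $r_0\leq\trdeg_k F_0$ because elements with linearly independent values are algebraically independent over $k$. The above subgroup $(\ZZ/\ell)^r$ lies in the image of $\Gamma_0\otimes\QQ_\ell/\ZZ_\ell\simeq(\QQ_\ell/\ZZ_\ell)^{r_0}$, and every finite subgroup of this image is generated by $r_0$ elements. Hence $r\leq r_0\leq\trdeg_k F_0$.
\medskip

Suppose now that $r_\ell=0$, i.e.\ $\ell=p$ and $f=0$. Then $A$ contains a copy of $\alpha_p$. Let $F=k(s)$. Rational maps from a line to an abelian variety are constant, so $A(F)\to(A/\alpha_p)(F)$ is surjective and $H^1(F,\alpha_p)=F/F^p$ embeds in $H^1(F,A)$. The image $\xi$ of $s$ has order $p$. By restriction and corestriction it remains non-zero over each finite extension of degree prime to $p$. Since $H^1(k,A)=0$, we get $\ed_k(\xi;p)\geq1$.
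\end{proof}

\section{Main results}

\subsection{Torsors with a stable valuation}

Let $H\subset A$ be a finite subgroup scheme. An $A$-torsor $T$ over a field $K$ is geometrically integral. The group $H$ acts on its function field $K(T)$, and the elements of $K$ are invariant.

\begin{defi}\label{defi:degeneration}
A \emph{degeneration of dimension $e$} for the pair $(A,H)$ is a triple $(K,T,R)$, where $K$ is a finitely generated field of transcendence degree $e$ over $k$, $T$ is an $A$-torsor over $K$, and $R$ is a discrete valuation ring with fraction field $K(T)$, such that:
\begin{enumerate}
\item[(i)] $R$ is essentially of finite type over $k$.
\item[(ii)] $R$ and its maximal ideal $\fm$ are stable under $H$.
\item[(iii)] $\fm\cap K\neq 0$.
\end{enumerate}
Its \emph{residue field} is $R/\fm$, with the induced action of $H$.
\end{defi}

Condition (iii) forces $e\geq 1$. For diagonalizable groups, degenerations are provided by Kummer theory.

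\begin{prop}\label{prop:start}
Let $M\subset A$ be a finite diagonalizable subgroup scheme whose character group is generated by $e\geq1$ elements. Then $(A,M)$ has a degeneration of dimension $e$ whose residue field is the function field of a smooth quasi-projective $M$-variety $D$ with an $M$-fixed $k$-point.
\end{prop}

\begin{proof}
The generators define a closed embedding $\chi:M\to\Gm^e$. Let $M$ act on $A\times\Aff^e$ by $m\cdot(a,x)=(a-m,\chi(m)x)$, and put
$$Z=(A\times\Aff^e)/M,\qquad D=(A\times\{x_1=0\})/M.$$
The action is free, so the quotient maps are faithfully flat. Thus $Z$ and $D$ are smooth quasi-projective varieties, and $D$ is a divisor in $Z$. The group $A$ acts on both through the first factor, and its subgroup $M$ fixes the image of $(0,0)$.

The open subset $(A\times\Gm^e)/M$ of $Z$ is an $A$-torsor over $\Gm^e/M$. Let $K=k(\Gm^e/M)$, let $T$ be the generic fibre of this torsor, and let $R$ be the local ring of $Z$ at the generic point of $D$. Properties (i) and (ii) hold by construction. If $n$ is the order of $M$, then $x_1^n\in\fm\cap K$, which gives (iii).
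\end{proof}

\subsection{Lifting degenerations along unipotent isogenies}

The following proposition is the main step of the paper. For $N_1$, its proof uses the classical degeneration of Artin--Schreier equations to purely inseparable ones (cf.\ \cite{TO}).

\begin{prop}\label{prop:step}
Assume that $A$ is $p$-split. Let $N\subset H\subset A$ be finite subgroup schemes with $N\simeq N_\varepsilon$, $\varepsilon\in\{0,1\}$. If $(A/N,H/N)$ has a degeneration of dimension $e$ with residue field $\kappa$, then $(A,H)$ has a degeneration of dimension $e$ whose residue field is equivariantly isomorphic to $\kappa$, where $H$ acts on $\kappa$ through $H/N$.
\end{prop}

\begin{proof}
Let $(K,T,R)$ be the given degeneration, $L=K(T)$ and $\fm$ the maximal ideal of $R$. We regard actions of $H/N$ as actions of $H$. The proof has four steps.
\medskip

\noindent (1) \emph{Descent.} Since $[K:K^p]=p^e>1$, there is a subfield $K^p\subset K_1\subset K$ with $[K:K_1]=p$. It is finitely generated of transcendence degree $e$ over $k$. Write $K=K_1(t)$ and $\tau=t^p\in K_1$. By Corollary \ref{cor:descent}, $T$ is the base change of an $(A/N)$-torsor $T_1$ over $K_1$. Put $L_1=K_1(T_1)$. As $T_1$ is geometrically integral, we have
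\begin{equation}\label{eq:L}
L=L_1\otimes_{K_1}K=L_1[\theta]/(\theta^p-\tau),
\end{equation}
where $\theta$ corresponds to $t$. The subfield $L_1$ is stable and $t$ is invariant.
\medskip

\noindent (2) \emph{The liftings of $T_1$.} By Proposition \ref{prop:lift} there is an $A$-torsor $\widetilde{T}$ over $K_1$ with $\widetilde{T}/N=T_1$. The map $\widetilde{T}\to T_1$ is an $N_\varepsilon$-torsor, and $H^1(L_1,\Ga)=0$. So there is some $y\in L_1$ such that
$$K_1(\widetilde{T})=L_1[z]/(z^p-\varepsilon z-y),$$
with $N\subset\Ga$ acting on $z$ by translations. Put $h=\rho(z)-z$, where $\rho$ is the coaction of $H$. Since the actions of $H$ and $N$ commute, $N$ translates $\rho(z)$ and $z$ by the same amount. Hence $h$ is $N$-invariant, and
\begin{equation}\label{eq:h}
h\in L_1\otimes_k k[H],\qquad h^p-\varepsilon h=\rho(y)-y.
\end{equation}
For $a\in K_1$, let $P_a=\Spec K_1[w]/(w^p-\varepsilon w-a)$, which is an $N$-torsor over $K_1$. The quotient $\widetilde{T}_a$ of $\widetilde{T}\times_{K_1}P_a$ by the antidiagonal action of $N$ is again an $A$-torsor over $K_1$ with $\widetilde{T}_a/N=T_1$. The function $z_a=z+w$ is defined on this quotient, and
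\begin{equation}\label{eq:La}
K_1(\widetilde{T}_a)=L_1[z_a]/(z_a^p-\varepsilon z_a-y-a),\qquad \rho(z_a)=z_a+h.
\end{equation}

\noindent (3) \emph{A family joining {\rm(\ref{eq:L})} and {\rm(\ref{eq:La})}.} Let $\lambda$ be a variable and
$$\cL=L_1[\lambda,\theta]/\left(\theta^p-\varepsilon\lambda^{p-1}\theta-\tau-\lambda^p y\right).$$
It is a free $L_1[\lambda]$-module with basis $1,\theta,\dots,\theta^{p-1}$. By (\ref{eq:h}), in $\cL\otimes_k k[H]$ we have
$$(\theta+\lambda h)^p-\varepsilon\lambda^{p-1}(\theta+\lambda h)=\tau+\lambda^py+\lambda^p(h^p-\varepsilon h)=\tau+\lambda^p\rho(y).$$
So the coaction on $L_1$ extends to a ring homomorphism $\rho:\cL\to\cL\otimes_k k[H]$ with
$$\rho(\lambda)=\lambda,\qquad\rho(\theta)=\theta+\lambda h.$$
Each $c\in K_1$ is invariant, and so $\rho$ passes to $\cL_c=\cL/(\lambda-c)$. By (\ref{eq:L}), $\cL_0$ is the field $L$ with its given action. For $c\neq0$, put $a=\tau/c^p$. Multiplying the equation in (\ref{eq:La}) by $c^p$, we see that $\theta\mapsto cz_a$ defines an equivariant isomorphism
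\begin{equation}\label{eq:Lc}
\cL_c\simeq K_1(\widetilde{T}_{\tau/c^p}).
\end{equation}
In particular $\cL_c$ is a field.
\medskip

\noindent (4) \emph{Transport of the valuation ring from $\cL_0$ to $\cL_c$.} The ring $R_1=R\cap L_1$ is a discrete valuation ring with fraction field $L_1$ and maximal ideal $\fm_1=\fm\cap L_1$. Both $R_1$ and $\fm_1$ are stable. We have $R^p\subset R_1\subset R$, and $R$ is finite over $R^p$ because it is essentially of finite type over a perfect field. Hence $R_1$ is finite over $R^p$, so it is essentially of finite type over $k$. Moreover $R$ is a free $R_1$-module of rank $p$.

Choose a basis $b_1=1,b_2,\dots,b_p$ of $R$ over $R_1$, and write $b_i=B_i(t)$ with $B_i\in L_1[\theta]$ of degree less than $p$. The $B_i$ form a basis of $\cL$ over $L_1[\lambda]$, so we can write
$$B_iB_j=\sum_{l=1}^p m_{ijl}(\lambda)B_l,\qquad \rho(B_i)=\sum_{l=1}^p u_{il}(\lambda)B_l,$$
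with $m_{ijl}\in L_1[\lambda]$ and $u_{il}\in(L_1\otimes_k k[H])[\lambda]$. The constant terms of these polynomials describe the multiplication and the coaction on $R$. Thus
$$m_{ijl}(0)\in R_1,\qquad u_{il}(0)\in R_1\otimes_k k[H].$$
By property (iii), and because $K^p\subset K_1$, there is a non-zero $\pi\in\fm_1\cap K_1$. Only finitely many coefficients are involved, so for $c=\pi^n$ with $n$ large we have
\begin{equation}\label{eq:congr}
m_{ijl}(c)-m_{ijl}(0)\in\fm_1^2,\qquad u_{il}(c)-u_{il}(0)\in\fm_1^2\otimes_k k[H]
\end{equation}
for all $i,j,l$. Fix such a $c$, and let $R_c\subset\cL_c$ be the free $R_1$-module generated by the images of $B_1,\dots,B_p$. By (\ref{eq:congr}), $R_c$ is a stable subring of $\cL_c$, and $B_i\mapsto b_i$ defines an equivariant isomorphism of $R_1$-algebras
\begin{equation}\label{eq:iso}
R_c/\fm_1^2R_c\simeq R/\fm_1^2R.
\end{equation}

The ring $R_c$ is a one-dimensional domain, finite over $R_1$, with fraction field $\cL_c$. All its maximal ideals contain $\fm_1$, so it is local by (\ref{eq:iso}). Let $\fn$ be its maximal ideal. Since $\fm_1^2R_c\subset\fn^2$ and $\fm_1^2R\subset\fm^2$, (\ref{eq:iso}) gives $\fn/\fn^2\simeq\fm/\fm^2$. Hence $R_c$ is a discrete valuation ring. Again by (\ref{eq:iso}), $\fn$ is stable and $R_c/\fn$ is equivariantly isomorphic to $\kappa$. Finally, $\pi\in\fn\cap K_1$. In view of (\ref{eq:Lc}), the triple $(K_1,\widetilde{T}_{\tau/c^p},R_c)$ is the required degeneration.
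\end{proof}

\subsection{The case of large fields}

\begin{thm}\label{thm:versal}
Assume that $A$ is $p$-split. Let $H=M\times U$ be a finite subgroup scheme of $A$, where $U$ is split unipotent and $M$ is diagonalizable with character group generated by $e\geq1$ elements. There are a variety $Y$ of dimension $e$ and an $A$-torsor $\cT\to Y$ with the following property: for every large field $F$, every class $\xi$ in the image of $H^1(F,H)\to H^1(F,A)$ is the class of the fibre $\cT_y$ for some $y\in Y(F)$. In particular, $\ed_k(\xi)\leq e$.
\end{thm}

\begin{proof}
Choose a filtration $0=U_0\subset\dots\subset U_s=U$ with quotients $N_0$ or $N_1$. Proposition \ref{prop:start} gives a degeneration of dimension $e$ for $(A/U,H/U)$. Its residue field is $k(D)$, where $D$ is a smooth quasi-projective $H$-variety with a fixed $k$-point. All the $A/U_i$ are $p$-split. So we can apply Proposition \ref{prop:step} successively to the pairs $(A/U_i,H/U_i)$, for $i=s-1,\dots,0$. We obtain a degeneration $(K,T,R)$ of dimension $e$ for $(A,H)$ whose residue field is still $k(D)$. We spread $T$ out to an $A$-torsor $\cT$ over a variety $Y$ with function field $K$.
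\medskip

The ring $R$ is a localization of a finitely generated $k$-subalgebra $S$. Enlarging the span of its generators to a finite-dimensional stable subspace of $R$, we may assume that $S$ is stable. Then $\fp=S\cap\fm$ is stable and $R=S_\fp$. Let $Z$ be the smooth locus of $\Spec S$. It contains $\fp$, since $R$ is regular and $k$ is perfect. Let $E=Z\cap\Spec(S/\fp)$, a stable closed subvariety of $Z$. We have equivariant isomorphisms
$$k(E)\simeq k(D),\qquad k(Z)\simeq k(\cT).$$

Let $F$ be a large field and $P$ an $H$-torsor over $F$ which induces $\xi$. The constant morphism to the fixed point is an equivariant morphism $P\to D$. By Lemma \ref{lemma:twist} there is an equivariant morphism $P\to E\subset Z$. Since $Z$ is smooth and quasi-projective, the same lemma gives an equivariant morphism $P\to\cT$. Its composition with $\cT\to Y$ is $H$-invariant, so it factors through a point $y:\Spec F\to Y$. The resulting equivariant morphism $P\to\cT_y$ identifies $\cT_y$ with the $A$-torsor induced by $P$. Hence $\xi$ descends to the residue field of $Y$ at the image of $y$, whose transcendence degree is at most $e$.
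\end{proof}

\begin{rem}
Theorem \ref{thm:versal} descends the $A$-torsor induced by $P$, and not $P$ itself. The descent in Corollary \ref{cor:descent} may increase the order of a torsor, and $\cT$ need not be induced from an $H$-torsor over $Y$. This is why $e$ can be smaller than the dimension of the Lie algebra of $H$.
\end{rem}

\begin{thm}\label{thm:large}
Assume that $k$ is algebraically closed. For every large field $F$ and every $\xi\in H^1(F,A)$, the following properties hold:
\begin{enumerate}
\item[(1)] $\ed_k(\xi)\leq 2g$.
\item[(2)] If the order of $\xi$ is a power of $p$, then $\ed_k(\xi)\leq\max(1,f)$.
\end{enumerate}
For every $A$, each of the two bounds is attained over some large field.
\end{thm}

\begin{proof}
Write the order of $\xi$ as $mp^n$, with $m$ prime to $p$. Then $\xi$ comes from $H=A[mp^n]$. By (\ref{eq:decomp}) we have $H=M\times U$, with $U$ split unipotent and $M\simeq\mu_m^{2g}\times\mu_{p^n}^f$. The character group of $M$ is generated by $2g$ elements, because $f\leq 2g$ and $m$ is prime to $p$. If $m=1$, it is generated by $\max(1,f)$ elements. So (1) and (2) follow from Theorem \ref{thm:versal}.

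For the last assertion, take the class $\xi$ of Proposition \ref{prop:lower}, with $\ell\neq p$ in case (1) and $\ell=p$ in case (2). The field $F^{(\ell)}$ is large by Theorem \ref{thm:jarden}, and $\ed_k(\xi_{F^{(\ell)}})\geq\max(1,r_\ell)$ by (\ref{eq:closure}).
\end{proof}

\subsection{The essential dimension at $p$}

\begin{thm}\label{thm:main}
Let $A$ be a non-zero abelian variety of $p$-rank $f$ over a perfect field $k$ of characteristic $p>0$. Assume that $\Gal(\overline{k}/k)$ acts on $A[p^\infty](\overline{k})$ through a finite group of order prime to $p$, which is the case if $k$ is algebraically closed or if $f=0$. Then
$$\ed_k(A;p)=\max(1,f).$$
\end{thm}

\begin{proof}
The lower bound is Proposition \ref{prop:lower}. For the upper bound, let $\xi\in H^1(F,A)$. By (\ref{eq:closure}) it is enough to prove that $\ed_k(\xi)\leq\max(1,f)$ when the absolute Galois group of $F$ is a pro-$p$ group. In this case $F$ is large and the order of $\xi$ is a power $p^n$.

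Let $k'$ be the algebraic closure of $k$ in $F$. It is perfect, and its absolute Galois group is a quotient of that of $F$, hence a pro-$p$ group. By our hypothesis, $A_{k'}$ is $p$-split. The class $\xi$ comes from $A_{k'}[p^n]$, which by (\ref{eq:decomp}) is the product of $\mu_{p^n}^f$ and a split unipotent group. By Theorem \ref{thm:versal}, applied over $k'$, $\xi$ descends to a subfield of transcendence degree at most $\max(1,f)$ over $k'$, and so over $k$.
\end{proof}

\begin{cor}
Assume that $k$ is algebraically closed. Let $G$ be a smooth connected commutative algebraic group over $k$ which is not affine, and let $g$ and $f$ be the dimension and the $p$-rank of its largest abelian variety quotient. Then $\ed_k(G;p)=\max(1,f)$, and $\ed_k(G;\ell)=2g$ for every prime $\ell\neq p$.
\end{cor}

\begin{proof}
For an abelian variety, the first equality is Theorem \ref{thm:main}. The second follows from Proposition \ref{prop:lower}, (\ref{eq:closure}) and Theorem \ref{thm:large}. So it suffices to show that $H^1(F,G)\to H^1(F,A)$ is bijective for every field $F$, where $A$ is the largest abelian variety quotient of $G$.

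By Chevalley's theorem, the kernel of $G\to A$ is the product of a torus $\Gm^d$ and a smooth connected unipotent group $W$. Since $W$ is an iterated extension of copies of $\Ga$, we have $H^1(F,G)=H^1(F,G/W)$, and we may assume $W=0$. Injectivity is then Hilbert's Theorem 90. As $k$ is algebraically closed, $\Ext^1(A[n],\Gm)=0$ for all $n\geq 1$. So each inclusion $A[n]\to A$ lifts to $G$, which gives surjectivity.
\end{proof}

\subsection{Further developments and questions}

\begin{question}
Is $\ed_k(A)$ finite when $k$ is algebraically closed? The proof of Theorem \ref{thm:versal} produces a smooth rational point on a twisted variety over any field. Largeness is used only to move such a point into a given dense open subset, and we do not know how to do this over a finitely generated field.
\end{question}

\begin{question}
What is the exact value of $\ed_k(A;p)$ when $\Gal(\overline{k}/k)$ acts on $A[p^\infty](\overline{k})$ through a finite group of order divisible by $p$? The lower bound of Proposition \ref{prop:lower} still holds. However, the multiplicative part of $A[p^\infty]$ is no longer split by an extension of degree prime to $p$, and the proof of Proposition \ref{prop:lift} meets an obstruction in $H^2$.
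\end{question}

\end{document}
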